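\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{\textbf{A short proof of the Fisher-KPP spreading theorem\\ with doubly nonlinear diffusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Audrito and V\'azquez proved that, under ``slow'' or ``pseudo-linear'' doubly nonlinear diffusion, solutions of the Fisher-KPP equation with compactly supported data spread at the minimal speed of the travelling waves. We give a short, self-contained proof which treats all exponents and all dimensions together. Both barriers come from adding an explicit term to the solution of a scalar first-order equation. The lower barrier is a single compactly supported function: dilating it lifts any nontrivial solution close to $1$, and translating it gives the sharp speed. The concavity of the reaction is not needed.
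\end{abstract}

\section{Introduction}
We consider the Cauchy problem
\begin{equation}\label{eq:P}
\begin{cases}
\partial_t u=\Delta_p u^m+f(u) &\text{in } \RR^N\times(0,\infty),\\
u(x,0)=u_0(x) &\text{in } \RR^N,
\end{cases}
\end{equation}
where $\Delta_p w=\nabla\cdot(|\nabla w|^{p-2}\nabla w)$, $N\ge1$, $m>0$ and $p>1$. We set
\[
\gamma:=m(p-1)-1,\qquad q:=\frac{p}{p-1},
\]
and always assume $\gamma\ge0$, that is, $m\ge q-1$. The diffusion is called ``slow'' if $\gamma>0$ and ``pseudo-linear'' if $\gamma=0$. The reaction term satisfies
\begin{equation}\label{eq:f}
\begin{cases}
f \text{ is Lipschitz in } [0,1],\quad f(0)=f(1)=0,\quad f>0 \text{ in }(0,1),\\
\liminf_{s\to0^+}f(s)/s>0,
\end{cases}
\end{equation}
and we write $L:=\sup_{0<s\le1}f(s)/s$. This class contains the concave $C^1$ reactions of \cite{AV}, for which $L=f'(0)$. The initial datum satisfies
\begin{equation}\label{eq:u0}
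u_0\in C_c(\RR^N),\qquad 0\le u_0\le1,\qquad u_0\not\equiv0.
\end{equation}
Our aim is a simple proof of the main result of \cite{AV}, their Theorem 2.6.

\subsection{Travelling waves}
A travelling wave (TW) with speed $c>0$ is a solution $\varphi(x-ct)$ of the equation in \eqref{eq:P} with $N=1$. It is \emph{admissible} if $\varphi$ is nonincreasing, $\varphi(-\infty)=1$ and $\varphi(\infty)=0$. Increasing profiles are recovered by reflection. The least speed $c_\ast$ of an admissible TW is the \emph{critical speed}.

\subsection{Results for linear and nonlinear diffusion}
For $m=1$ and $p=2$ the model goes back to Fisher \cite{F} and to Kolmogorov, Petrovsky and Piscounoff \cite{KPP}. Aronson and Weinberger \cite{AW} showed that, in every dimension, the state $u=1$ invades the space with speed $c_\ast$. They also showed that arbitrarily small data start the invasion, which is known as the \emph{hair-trigger effect}.

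The extension to $\gamma\ge0$ is due to Audrito and V\'azquez \cite{AV}. Their proof begins with the study of two degenerate phase planes. Barenblatt solutions are then iterated to keep $u$ away from zero, separately for $\gamma>0$ and $\gamma=0$, and an elliptic problem gives convergence to $1$ on compact sets. Finally, sign-changing TWs serve as barriers, first for $N=1$ and then for $N\ge2$, where three ranges of $(m,p)$ are distinguished. Audrito \cite{A} adapted this method to other reactions.

The closest later works are those of G\'arriz \cite{G1}, for $p=2$ and $m>1$, and of Du, G\'arriz and Quir\'os \cite{DGQ}, for $\gamma>0$. They allow reactions outside \eqref{eq:f} and go on to study convergence to the TW. Following the scheme of \cite{AW}, they establish the hair-trigger effect, spreading from large data and the speed as separate results, and they take the existence of TWs from earlier literature.

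\subsection{The method}
For $c<c_\ast$ we construct one compactly supported function $\Phi$, with maximum as close to $1$ as we wish, such that
\begin{equation}\label{eq:key}
\Delta_p\Phi^m+f(\Phi)\ \ge\ c\,|\nabla\Phi|\qquad\text{in }\RR^N.
\end{equation}
The gradient term pays for any motion of the graph of $\Phi$ with speed at most $c$. We use it twice: to inflate a tiny copy of $\Phi$ placed under $u_0$, and then to carry $\Phi$ along straight lines. This gives the whole lower bound.

To obtain $\Phi$ we tilt one solution of a first-order ODE downwards. Tilting the critical solution upwards gives the upper bound. We never need the local behaviour of TWs near $0$ or $1$, nor Barenblatt solutions or a Harnack inequality.

Several ingredients are known. The first-order ODE is the one studied by Engui\c{c}a, Gavioli and Sanchez \cite{EGS} (see also \cite{GK,G2}), and bounding $c_\ast$ by trial functions goes back to \cite{HR}. Thus Section \ref{sec:TW} is not new in substance. Subsolutions with a flat top appear in \cite{AW}, and translating a compactly supported subsolution is a standard device (see, e.g., \cite{BRR}). Barriers with time-dependent amplitude or width are used in \cite{B,G1,SGKM}. The contribution of this paper is the tilting construction of Section \ref{sec:bar} and the twofold use of \eqref{eq:key} in Section \ref{sec:asy}.

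\section{Preliminaries and main results}
\paragraph{Solutions and comparison.} A \emph{sub-solution} in $[0,T]$ is a continuous function $v:\RR^N\times[0,T]\to[0,1]$, with $\nabla v^m\in L^p_{\rm loc}(\RR^N\times(0,T))$, such that $\partial_tv\le\Delta_pv^m+f(v)$ in the sense of distributions. \emph{Super-solutions} satisfy the opposite inequality, and \emph{solutions} satisfy both. Our results apply to every solution of \eqref{eq:P}; references for existence and continuity are collected in \cite[Section 2]{AV}. We call $v$ \emph{integrable} if
\[
v\in C([0,T];L^1(\RR^N))\qquad\text{and}\qquad|\nabla v^m|^{p-1}\in L^1(\RR^N\times(0,T)).
\]
The only PDE tool we need is the Comparison Principle.

\begin{prop}\label{prop:CP}
(a) Let $v$ be an integrable sub-solution and $u$ an integrable super-solution in $[0,T]$. If $v\le u$ at $t=0$, then $v\le u$ in $\RR^N\times[0,T]$.

\noindent(b) Every solution of \eqref{eq:P}, \eqref{eq:u0} is integrable in $[0,T]$, for all $T>0$.
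\end{prop}
Comparison is taken as known in \cite{AV,A,DGQ}. For completeness, the Appendix gives the standard proof in this precise form.

\subsection{Main results and organization of the paper}
In Section \ref{sec:TW} we identify the critical speed.

\begin{thm}\label{thm:TW}
Let $\gamma\ge0$ and let $f$ satisfy \eqref{eq:f}. There exists $c_\ast>0$ such that an admissible TW with speed $c$ exists if and only if $c\ge c_\ast$, and it is then unique up to translation. If $\gamma=0$ and $f$ is concave, then $c_\ast=p\,(m^2f'(0))^{1/(mp)}$.
\end{thm}
In Section \ref{sec:bar} we construct the two barriers, and in Section \ref{sec:asy} we prove the spreading theorem.

\begin{thm}\label{thm:main}
Let $\gamma\ge0$ and $N\ge1$, and let $u$ be a solution of \eqref{eq:P} under the assumptions \eqref{eq:f} and \eqref{eq:u0}.

\noindent(i) If $0<c<c_\ast$, then $u(x,t)\to1$ uniformly in $\{|x|\le ct\}$ as $t\to\infty$.

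\noindent(ii) If $c>c_\ast$, then $u(x,t)\to0$ uniformly in $\{|x|\ge ct\}$ as $t\to\infty$. When $\gamma>0$, $u$ vanishes identically in this set for all large $t$.
\end{thm}

\section{Existence of Travelling Wave solutions}\label{sec:TW}
Let $g(s):=ms^{m-1}f(s)$, with $g(0)=0$. This function is continuous in $[0,1]$, and $0<g(s)\le mLs^m$ in $(0,1)$. For nonnegative functions $Z=Z(s)$ we define
\[
\D_cZ:=\frac1q\,Z'-c\,Z^{1/p}+g .
\]

\paragraph{Profiles.} Let $0<b\le1$, and let $Z\in C([0,b])\cap C^1((0,b))$ be positive in $(0,b)$. The map
\begin{equation}\label{eq:xi}
s\ \longmapsto\ \xi=\xi_0-\int_{b/2}^s m\sigma^{m-1}Z(\sigma)^{-1/p}\,d\sigma
\end{equation}
is a decreasing diffeomorphism of $(0,b)$ onto an open interval $I$. Its inverse $\varphi$, extended by $b$ to the left of $I$ and by $0$ to the right, is the \emph{profile generated by $Z$}. It is absolutely continuous, and $\varphi^m$ is Lipschitz. The flux $J:=|(\varphi^m)'|^{p-1}$ vanishes outside $\overline I$, while in $I$
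\[
(\varphi^m)'=-Z(\varphi)^{1/p},\qquad J=Z(\varphi)^{1/q},\qquad J'=-\frac{Z'(\varphi)}{q\,m\varphi^{m-1}}.
\]
Since $\Delta_p\varphi^m=-J'$, we obtain the basic identity
\begin{equation}\label{eq:id}
-J'-c|\varphi'|+f(\varphi)=\frac{(\D_cZ)(\varphi)}{m\varphi^{m-1}}\qquad\text{in }I.
\end{equation}

\begin{lem}\label{lem:ode}
For each $c\ge0$, the problem $\D_cY=0$, $Y(1)=0$ has a unique nonnegative solution $Y_c\in C^1([0,1])$. It is positive in $(0,1)$. Moreover, $Y_c\le Z$ for every nonnegative $Z\in C^1([0,1])$ with $\D_cZ\le0$.
\end{lem}
\emph{Proof.} By Peano's theorem and sublinear growth, the problem $Y'=q(cY_+^{1/p}-g)$, $Y(1)=0$ has a solution in $[0,1]$. At the points of $(0,1)$ where $Y\le0$ we have $Y'<0$. Hence one such point would force $Y(1)<0$, and so $Y>0$ in $(0,1)$.

Where $Y>Z$ we have $(Y-Z)'\ge qc\,(Y^{1/p}-Z^{1/p})\ge0$. Hence, if $Y-Z$ were positive somewhere, it would remain positive up to $s=1$, which is false. Uniqueness follows by taking a second solution as $Z$. $\Box$

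\paragraph{Proof of Theorem \ref{thm:TW}.}
\emph{Step 1. The set $S:=\{c\ge0:Y_c(0)=0\}$ is a half-line $[c_\ast,\infty)$ with $c_\ast>0$.}
If $c'>c$, then $\D_{c'}Y_c\le0$, so $Y_{c'}\le Y_c$. For $K>0$, the inequality $m\ge q-1$ gives
\[
\D_c\big[(Ks)^q\big]\le(Ks)^{q-1}\big(K+mLK^{1-q}-c\big).
\]
By Lemma \ref{lem:ode}, $S$ therefore contains every $c\ge\bar c:=\min_{K>0}(K+mLK^{1-q})$. Let $c_\ast:=\inf S$. As $c\downarrow c_\ast$, the functions $Y_c$ increase and stay below $Y_0$. Passing to the limit in
\[
Y_c(s)=q\int_s^1\big(g-cY_c^{1/p}\big)\,d\sigma
\]
shows that their limit is $Y_{c_\ast}$, so $c_\ast\in S$. Finally $Y_0(0)=q\int_0^1g>0$, so $c_\ast>0$.

\emph{Step 2. $S$ is the set of admissible speeds.} If $c\in S$, the profile generated by $Y_c$ has a continuous flux, because $Y_c(0)=Y_c(1)=0$. By \eqref{eq:id} it is an admissible TW.

Conversely, let $\varphi$ be an admissible TW with speed $c$. Its flux satisfies $(J-c\varphi)'=f(\varphi)$ in distributions. Hence $J$ is continuous, $\varphi^m\in C^1(\RR)$, and $\varphi$ and $J$ are $C^1$ in $I:=\{0<\varphi<1\}$. At a zero of $J$ in $I$ we would have $J'=f(\varphi)>0$, contradicting $J\ge0$. Thus $\varphi'<0$ in $I$, and we may define $Z$ in $(0,1)$ by $Z(\varphi)=J^q$.

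Since $J-c\varphi$ is monotone, $J$ has limits at both ends of $I$. These limits are zero: at a finite end by continuity, and at an infinite end because $\varphi^m$ is bounded. So $Z(0)=Z(1)=0$, $\varphi$ is generated by $Z$, and $\D_cZ=0$ by \eqref{eq:id}. Therefore $Z=Y_c$, which proves both $c\in S$ and uniqueness.

\emph{Step 3. The formula for $\gamma=0$.} Now $q-1=m$, $L=f'(0)$ and $g(s)/s^m\to mL$ as $s\to0$. The minimum defining $\bar c$ is attained at $K^{m+1}=m^2L$, so $\bar c=p(m^2L)^{1/(mp)}$. We already know that $c_\ast\le\bar c$.

The function $y:=Y_{c_\ast}^{1/q}$ satisfies $y(0)=0$ and $y'=c_\ast-g/y^m$ in $(0,1)$. Hence $K:=\limsup_{s\to0}y(s)/s\le c_\ast$. For $K_1>K$ we have $y'\le c_\ast-mLK_1^{-m}+o(1)$ as $s\to0$, and integration gives $K\le c_\ast-mLK_1^{-m}$. Letting $K_1\downarrow K$, we find $K>0$ and $c_\ast\ge K+mLK^{-m}\ge\bar c$. $\Box$

\section{Radial barriers in several dimensions}\label{sec:bar}
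Let $\varphi$ be generated by $Z$, and suppose that $I$ has a finite left end, which we place at $0$. For $R>0$ set $\Phi(x)=\varphi(|x|-R)$. By \eqref{eq:id},
\begin{equation}\label{eq:rad}
\Delta_p\Phi^m+f(\Phi)-c|\nabla\Phi|=\frac{(\D_cZ)(\Phi)}{m\Phi^{m-1}}-\frac{N-1}{|x|}\,Z(\Phi)^{1/q}\qquad\text{in }\{0<\Phi<b\}.
\end{equation}
The left-hand side equals $f(b)$ in $\{|x|<R\}$ and vanishes outside the support of $\Phi$.

Below, $\D_cZ$ always has a constant sign. Since $J$ is bounded, \eqref{eq:id} then shows that $J'$ is integrable up to the finite ends of $I$. So the only further contributions to the distribution $\Delta_p\Phi^m$ come from the jumps of the flux. They are the surface measures with densities
\begin{equation}\label{eq:jump}
-Z(b)^{1/q}\ \text{ on }\{|x|=R\},\qquad +Z(0)^{1/q}\ \text{ on }\{|x|=R+\sup I\},
\end{equation}
the second being absent if $I$ is unbounded.

\begin{lem}\label{lem:sub}
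Let $0<c<c_\ast$ and $0<a<1$. There exists a nonnegative, radially nonincreasing function $\Phi\in C_c(\RR^N)\cap W^{1,1}(\RR^N)$, with $\Phi^m$ Lipschitz and $a<\Phi(0)<1$, which satisfies \eqref{eq:key} in the sense of distributions.
\end{lem}
\emph{Proof.} Let $Y=Y_c$. Since $c<c_\ast$, $Y$ is positive in $[0,1)$, and we can fix $\delta>0$ with $3\delta<\min_{[0,a]}Y$. The function $Y(s)+2\delta s^m$ is larger than $3\delta$ in $[0,a]$ and equals $2\delta$ at $s=1$. Let $b\in(a,1)$ be the first point at which it equals $3\delta$, and define
\[
Z(s):=Y(s)-Y(b)-\delta\,(b^m-s^m),\qquad 0\le s\le b.
\]
The choice of $b$ gives $Y(s)-Y(b)\ge2\delta(b^m-s^m)$ in $[0,b]$. Consequently,
\[
Z(b)=0,\qquad \delta\,(b^m-s^m)\le Z\le Y,\qquad \D_cZ\ge\D_cY+\frac\delta q\,ms^{m-1}=\frac\delta q\,ms^{m-1}.
\]
Since $p>1$, the lower bound on $Z$ makes the integral in \eqref{eq:xi} converge at both ends. Thus $I$ is bounded, and $\Phi(x)=\varphi(|x|-R)$ has compact support and maximum $b$.

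Choose $R$ so large that $(N-1)\max Y^{1/q}\le\delta R/q$. Then the right-hand side of \eqref{eq:rad} is nonnegative. So are $f(b)$ and, because $Z(b)=0$, the measures \eqref{eq:jump}. $\Box$

\begin{lem}\label{lem:super}
Let $c>c_\ast$. There exists a nonincreasing function $\psi$, equal to $1$ in $(-\infty,0]$ and with $\psi(\infty)=0$, such that $\psi(|x|-R-ct)$ is an integrable super-solution for all $R>0$. If $\gamma>0$, then $\psi$ vanishes in a half-line.
\end{lem}
\emph{Proof.} Let $\varepsilon=c-c_\ast$, $Y=Y_{c_\ast}$ and
\[
Z(s):=Y(s)+(\varepsilon s)^q,\qquad0\le s\le1.
\]
Both $Y^{1/p}$ and $(\varepsilon s)^{q-1}$ are at most $Z^{1/p}$, so
\[
\D_cZ=c_\ast Y^{1/p}+\varepsilon(\varepsilon s)^{q-1}-cZ^{1/p}\le0 .
\]
Let $\psi$ be the profile generated by $Z$. As $Z(1)>0$, we may place the left end of $I$ at $0$. As $f(1)=0$ and $Z(0)=0$, formulas \eqref{eq:rad} and \eqref{eq:jump} show that $\overline u=\psi(|x|-R-ct)$ satisfies
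\[
\Delta_p\overline u^m+f(\overline u)\le c|\nabla\overline u|=\partial_t\overline u .
\]
From $Z\ge(\varepsilon s)^q$ we get
\[
-\psi'\ge m^{-1}\varepsilon^{q-1}\,\psi^{1-\frac{\gamma}{p-1}}\qquad\text{in }I.
\]
Hence $\psi$ decays at least exponentially, and it reaches $0$ at a finite point if $\gamma>0$. Finally, by \eqref{eq:id}, $J-c\psi$ is nondecreasing in $I$, and it tends to $0$ at the right end. So $J\le c\psi$, and $\overline u$ is integrable. $\Box$

\section{Asymptotic behaviour}\label{sec:asy}
We first show that every solution eventually lies above the function $\Phi$. The sub-solutions in this section are obtained by rescaling or translating $\Phi$, so they are integrable.

\begin{lem}\label{lem:hair}
Let $\Phi$ be given by Lemma \ref{lem:sub}, and let $u$ be a solution of \eqref{eq:P}, \eqref{eq:u0} with $u_0(0)>0$. Then $u(\cdot,T)\ge\Phi$ for some $T>0$.
\end{lem}
\emph{Proof.} Let $\Phi=\Phi(z)$ be supported in $\{|z|\le M\}$, and set
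\[
\nu:=\frac cM,\qquad\kappa:=\inf_{0<s\le\Phi(0)}\frac{f(s)}s\in(0,L].
\]
From \eqref{eq:key} we deduce
\begin{equation}\label{eq:dil}
\Delta_p\Phi^m\ge-\nu\,z\cdot\nabla\Phi-L\Phi .
\end{equation}
Fix $\lambda_0,\rho_0\in(0,1)$ so small that $\lambda_0\Phi(x/\rho_0)\le u_0(x)$ in $\RR^N$. Define positive functions $k,\lambda,\rho$ of $t\ge0$ by
\[
\frac{k'}k=\gamma\kappa-(\gamma L+p\nu)k,\qquad\frac{\lambda'}\lambda=\kappa-Lk,\qquad\frac{\rho'}\rho=\nu k,
\]
with initial values $\lambda_0^\gamma\rho_0^{-p}$, $\lambda_0$ and $\rho_0$. Comparing logarithmic derivatives, we see that $k=\lambda^\gamma\rho^{-p}$ for all $t$.

The equation for $k$ is logistic, and
\[
\lim_{t\to\infty}k(t)=\frac{\gamma\kappa}{\gamma L+p\nu}<\frac\kappa L
\]
(also when $\gamma=0$). Hence $\lambda(t)\to\infty$, and there is a first time $T$ with $\lambda(T)=1$. At that time $\lambda'\ge0$, so $\rho(T)^{-p}=k(T)\le\kappa/L\le1$. That is, $\rho(T)\ge1$.

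For $0\le t\le T$, let $v(x,t):=\lambda(t)\Phi(z)$ with $z=x/\rho(t)$. Then $v\le\Phi(0)$, so $\kappa v\le f(v)$. By homogeneity, $\Delta_pv^m=\lambda k\,(\Delta_p\Phi^m)(z)$. Therefore \eqref{eq:dil} gives
\[
\partial_tv=\lambda k\,\big(-\nu\,z\cdot\nabla\Phi-L\Phi\big)+\kappa v\ \le\ \Delta_pv^m+f(v).
\]
By the Comparison Principle, $u(x,T)\ge\Phi(x/\rho(T))\ge\Phi(x)$. $\Box$

\paragraph{Proof of Theorem \ref{thm:main}.}
(i) Fix $c<c_1<c_\ast$ and $0<a<1$, and let $\Phi$ be given by Lemma \ref{lem:sub} for the speed $c_1$. Choose $x_0$ with $u_0(x_0)>0$. By Lemma \ref{lem:hair}, $u(x,T)\ge\Phi(x-x_0)$ for some $T>0$.

For every vector $\omega$ with $|\omega|\le c_1$, the function $\Phi(x-x_0-t\omega)$ is a sub-solution, because its time derivative is $-\omega\cdot\nabla\Phi\le c_1|\nabla\Phi|$. Comparison gives $u(x_0+t\omega,T+t)\ge\Phi(0)>a$ for all $t\ge0$. In other words,
\[
a<u(x,t)\le1\qquad\text{whenever }|x-x_0|\le c_1(t-T).
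\]
For large $t$ this ball contains $\{|x|\le ct\}$. Since $a<1$ is arbitrary, (i) follows.

(ii) Fix $c_\ast<c_1<c$, and let $\psi$ be given by Lemma \ref{lem:super} for the speed $c_1$. If $u_0$ is supported in $\{|x|\le R\}$, then $u_0(x)\le\psi(|x|-R)$. By comparison,
\[
u(x,t)\le\psi(|x|-R-c_1t)\le\psi\big((c-c_1)t-R\big)\qquad\text{in }\{|x|\ge ct\}.
\]
The right-hand side tends to $0$ as $t\to\infty$, and it vanishes for large $t$ if $\gamma>0$. $\Box$

\section{Appendix: proof of the Comparison Principle}
We follow the integration by parts of Alt and Luckhaus \cite{AL} and Otto's doubling of the time variable \cite{O}. We write $A(v):=|\nabla v^m|^{p-2}\nabla v^m$.

\emph{Step 1. Integration by parts in time.} Let $H\ge0$ be Lipschitz and nondecreasing, and set
\[
G(\alpha,\beta):=\int_\beta^\alpha H(\sigma^m-\beta^m)\,d\sigma,\qquad\widetilde G(\alpha,\beta):=\int_\beta^\alpha H(\alpha^m-\sigma^m)\,d\sigma .
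\]
Let $w=w(x)$ take values in $[0,1]$, with $w^m\in W^{1,p}_{\rm loc}$. Let $\zeta\ge0$ be Lipschitz with compact support in $\RR^N\times(0,T)$. For a sub-solution $v$ and $\eta:=H(v^m-w^m)\zeta$, we claim that
\begin{equation}\label{eq:A1}
-\iint G(v,w)\,\partial_t\zeta+\iint A(v)\cdot\nabla\eta\le\iint f(v)\,\eta .
\end{equation}
Indeed, by density we may use $\eta_h(t):=h^{-1}\int_t^{t+h}\eta$ as a test function for small $h>0$. Since $G$ is convex in its first argument,
\[
-\iint v\,\partial_t\eta_h=\iint\frac{v(t)-v(t-h)}h\,\eta\ge\iint\frac{G(v(t),w)-G(v(t-h),w)}h\,\zeta,
\]
and \eqref{eq:A1} follows as $h\to0$. Since $\widetilde G$ is convex in its second argument, the same computation gives, for a super-solution $u$ and $\eta:=H(w^m-u^m)\zeta$,
\begin{equation}\label{eq:A2}
-\iint\widetilde G(w,u)\,\partial_t\zeta-\iint A(u)\cdot\nabla\eta\le-\iint f(u)\,\eta .
\end{equation}

\emph{Step 2. Proof of (a).} Write $v=v(x,t)$ and $u=u(x,\tau)$, and take $H(\sigma)=\min\{1,\sigma_+/\delta\}$ and $\zeta=\zeta(x,t,\tau)$. Apply \eqref{eq:A1} with $w=u(\cdot,\tau)$ and \eqref{eq:A2} with $w=v(\cdot,t)$, integrate each in the remaining time, and add. The term
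\[
H'(v^m-u^m)\,\big(A(v)-A(u)\big)\cdot\nabla(v^m-u^m)\,\zeta
\]
is nonnegative and can be dropped. As $\delta\to0$, both $G$ and $\widetilde G$ tend to $(v-u)_+$. We obtain
\[
-\iiint(v-u)_+(\partial_t+\partial_\tau)\zeta\le\iiint\big(|A(v)|+|A(u)|\big)|\nabla\zeta|+\mathrm{Lip}(f)\iiint(v-u)_+\zeta .
\]
Choose $\zeta=\chi(x/n)\,\theta(t)\,j_h(t-\tau)$, where $\chi$ is a cut-off equal to $1$ near the origin, $0\le\theta\in C_c^\infty(0,T)$, and $j_h$ is a mollifier. As $n\to\infty$ the flux term disappears, by integrability. Letting then $h\to0$, we find that the continuous function $E(t):=\int(v-u)_+(x,t)\,dx$ satisfies $E'\le\mathrm{Lip}(f)E$ in distributions. Since $E(0)=0$, we conclude that $E\equiv0$.

\emph{Step 3. Proof of (b).} Apply \eqref{eq:A1} to the solution $u$, with $w=0$, $H(\sigma)=\sigma_+$ and $\zeta=\theta\chi^p$. Here $\chi=\chi(x)\ge0$ is Lipschitz with compact support, and $\theta$ approximates the indicator function of $(0,t)$. As $\gamma\ge0$, we have $u^{mp}\le u^{m+1}$. Young's inequality then gives
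\[
\int u(t)^{m+1}\chi^p+\int_0^t\!\!\int|\nabla u^m|^p\chi^p\le C\int u_0^{m+1}\chi^p+C\int_0^t\!\!\int u^{m+1}\big(\chi^p+|\nabla\chi|^p\big),
\]
with $C=C(m,p,L)$. By truncation, this extends to $\chi=\exp(\min\{|x|,2n-|x|\})$, for which $|\nabla\chi|=\chi$ a.e. Using Gronwall's lemma and letting $n\to\infty$, we get
\[
\sup_{0\le t\le T}\int u(t)^{m+1}e^{p|x|}+\int_0^T\!\!\int|\nabla u^m|^pe^{p|x|}<\infty .
\]
By H\"older's inequality, $A(u)\in L^1(\RR^N\times(0,T))$, and $\int_{|x|>R}u(t)\to0$ as $R\to\infty$, uniformly in $[0,T]$. Since $u$ is continuous, $u\in C([0,T];L^1(\RR^N))$. $\Box$

\section{Comments and open problems}
\paragraph{The shape of the waves.} It is also shown in \cite{AV} that the critical TW has a free boundary exactly when $\gamma>0$, and that the faster TWs are positive. We have neither used nor reproved these facts. The bound on the support in Theorem \ref{thm:main}(ii) comes from the term $(\varepsilon s)^q$ in Lemma \ref{lem:super}.

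\paragraph{Weaker reactions.} The condition $\liminf_{s\to0}f(s)/s>0$ enters the proof of Theorem \ref{thm:main} only through $\kappa>0$ in Lemma \ref{lem:hair}. For $\gamma>0$, the hair-trigger effect is known to hold as soon as $f(s)$ is bounded below near $0$ by a positive multiple of $s^{m(p-1)+p/N}$, see \cite{DGQ}. We do not know whether a dilation argument as short as the one above reaches this critical exponent.

\end{document}
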